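# Exact Error Exponents for Interference Networks with Random Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average error probability of maximum likelihood decoding over a discrete memoryless interference network is determined, up to a factor polynomial in the blocklength, for random code ensembles with time sharing and superposition coding. The probability of correct decoding at each receiver is determined to the same accuracy. Both are governed by one single-letter quantity, whose sign recovers the optimal rate region of Bandemer, El Gamal, and Kim. The optimal error exponent is attained by a decoder that does not know the channel and selects from the received sequence which interfering messages to decode. The result gives the exact exponent of the Han–Kobayashi ensemble under optimal decoding, and an exponential strong converse for that ensemble.

## I. Introduction

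Suppose that $K$ senders share a memoryless network, that each of $L$ receivers wants some of their messages, and that the codebooks are drawn at random. How small is the probability of error when every receiver decodes optimally? When the rates are too high, how small is the probability of success?

Bandemer, El Gamal, and Kim [1, Theorem 2] determined when the average error probability vanishes. If receiver $l$ wants the messages in $\mathcal D_l$, the optimal rate region of the i.i.d. ensemble is

$$\mathscr R^*=\bigcap_l\mathscr R_l,\qquad \mathscr R_l=\bigcup_{\mathcal S\supseteq\mathcal D_l}\mathscr R_{\mathrm{MAC}(\mathcal S,l)},\tag{1}$$

where $\mathscr R_{\mathrm{MAC}(\mathcal S,l)}$ is the multiple access region from the senders $\mathcal S$ to receiver $l$. Their converse is a weak one, based on Fano's inequality. They leave error exponents and finite-blocklength behavior for further study.

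We strengthen (1) to an estimate of the error probability itself. To each joint distribution $\tau$ of the inputs and the output of receiver $l$, we assign a *margin* $\Delta_l(\tau)$. It compares the best set of senders that contains $\mathcal D_l$ with the best set that does not, where a set is scored by its information minus its rate. Let $p$ be the true distribution. We prove that, under maximum likelihood decoding (MLD),

$$P^{(n)}_{e,l}\asymp 2^{-n\min_\tau\{D(\tau\|p)+[\Delta_l(\tau)]^+\}},\qquad 1-P^{(n)}_{e,l}\asymp 2^{-n\min_\tau\{D(\tau\|p)+[-\Delta_l(\tau)]^+\}},$$

where $\asymp$ denotes equality up to a polynomial factor. The region $\mathscr R_l$ is the set of rates at which $\Delta_l(p)\ge0$.

The obstacle to analyzing MLD is that the likelihoods of all candidate messages are sums over the same interfering codebooks, and so are strongly dependent. We avoid these sums. For achievability, we let all sets $\mathcal S\supseteq\mathcal D_l$ compete within one decoder. For the converse, we reveal the joint type of the transmitted codewords and the output. All message tuples of that type are then equally likely, and it suffices to count them. The main observation is that their expected number obeys the same bound, up to a constant factor, whether we condition on one such tuple or on several.

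The result extends earlier work in several directions.

- It gives the exact exponent of MLD for any numbers of senders and receivers. For two user pairs, Etkin, Merhav, and Ordentlich [3], Huleihel and Merhav [4], and Scarlett, Martinez, and Guillén i Fàbregas [5] obtained lower bounds. (A preliminary version of [4] announced exact exponents; the final version states lower bounds.) The exact results we know of concern point-to-point and multiple access channels [6], [7] and two-layer codes with independent clouds [5], [8], [9].

- It covers the Han–Kobayashi ensemble [2] with optimal decoding. Huleihel and Merhav [4] left this case open and bounded the exponent of a suboptimal decoder instead.

- It replaces the weak converse in [1] by an exponential strong converse, with the exact exponent at each receiver. The exponent has the form found by Arimoto [10] and by Dueck and Körner [11] for one sender. We also obtain the second-order behavior on the boundary of $\mathscr R_l$.

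- It extends (1) to codebooks layered along an arbitrary partial order, and to constant composition codebooks. Two-user cases of these extensions are due to Wang, Şaşoğlu, Bandemer, and Kim [12] and to Chang [13], respectively.

- It quantifies the loss from deciding in advance which interfering messages to decode. This decision costs nothing in rate [1], [14], but it can cost in the exponent, as numerical results in [3] indicated, and at second order.

Two examples show what the result says in familiar settings.

### A. Interference Channels with Two User Pairs

Let the codebooks be i.i.d. according to $p(x_1)p(x_2)$, and let a receiver with channel $p(y|x_1,x_2)$ want message 1. By Remark 3 below, its exact exponent is the smaller of

$$\max_{0\le\rho\le1}\Big\{-\log\sum_{x_2,y}p(x_2)\Big(\sum_{x_1}p(x_1)\,p(y|x_1,x_2)^{\frac1{1+\rho}}\Big)^{1+\rho}-\rho R_1\Big\}$$

and

$$\max_{0\le\rho_2\le\rho_1\le1}\Big\{-\log\sum_y\Big(\sum_{x_1}p(x_1)\Big(\sum_{x_2}p(x_2)\,p(y|x_1,x_2)^{\frac1{1+\rho_2}}\Big)^{\frac{1+\rho_2}{1+\rho_1}}\Big)^{1+\rho_1}-\rho_1R_1-\rho_2R_2\Big\}.\tag{2}$$

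The choice $\rho_2=0$ gives the exponent of treating interference as noise. The choice $\rho_2=\rho_1$ gives the sum-rate term of the multiple access exponent. The maximum can lie strictly between them.

For instance, let $Y=(X_1\oplus VX_2,\,V)$, where $X_1,X_2,V$ are independent uniform bits, and let $(R_1,R_2)=(0.3,0.6)$. The first term is $0.7$. The objective in (2) is the concave function

$$1-\log(2^{-\rho_1}+2^{-\rho_2})-0.3\rho_1-0.6\rho_2 .$$

Its maximum is about $0.129$, at $\rho_1=1$ and $\rho_2=\log(4/3)$. Treating interference as noise gives only about $0.115$. Recovering both messages is impossible, since $R_2>I(X_2;Y|X_1)=1/2$.

### B. Broadcast Channels with Nested Layers

Let a broadcast code have $K$ constant composition layers $X_1,\dots,X_K$, each drawn conditionally on the preceding ones. A receiver that wants the first $j$ layers has margin

$$\Delta(\tau)=\max_{j\le i\le K}\phi_i-\max_{0\le i<j}\phi_i,\qquad \phi_i=I_\tau(X_1,\dots,X_i;Y)-(R_1+\dots+R_i).$$

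For $K=2$ and $j=1$, this equals $I_\tau(X_1;Y)-R_1+[I_\tau(X_2;Y|X_1)-R_2]^+$. We thus recover the weak-user exponent of Averbuch and Merhav [9, Theorem 1].

Section II proves the result for the ensemble of [1]. Section III extends it to layered and constant composition ensembles, and Section IV treats the Han–Kobayashi scheme. The supporting calculations are in the Appendices.

Logarithms are to base 2. We write $[K]=\{1,\dots,K\}$, $[t]^+=\max\{t,0\}$, $x_{\mathcal S}=(x_k:k\in\mathcal S)$, $x=x_{[K]}$, and $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$. The relation $u\lesssim v$ means $u\le(n+1)^cv$, where $c$ depends only on the network, the ensemble, and an upper bound on the rates. The relation $u\asymp v$ means $u\lesssim v\lesssim u$.

## II. DM-IN with Independent Codebooks

Consider a discrete memoryless interference network (DM-IN) $p(y_1,\dots,y_L|x)$ with finite alphabets. The messages $M_1,\dots,M_K$ are independent, and $M_k$ is uniform on $N_k=\lceil2^{nR_k}\rceil$ values. Receiver $l$ wants $M_{\mathcal D_l}$, where $\mathcal D_l\ne\emptyset$.

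Fix a pmf $p(q)\prod_kp(x_k|q)$ with finite $\mathcal Q$. The time sharing sequence $Q^n$ is i.i.d. according to $p(q)$. Given $Q^n$, all codewords are independent, with $X_k^n(m_k)\sim\prod_ip(x_{ki}|q_i)$. The receivers know $Q^n$ and all codebooks. We take all rates to be positive, so $N_k\ge2$. A sender of rate zero has one known codeword and can be made part of $Q$.

**Definition 1.** Let $P_{e,l}^{(n)}$ be the ensemble average of the minimum error probability of receiver $l$, which is attained by MLD. Let $P_e^{(n)}$ be the ensemble average of the minimum probability that some receiver errs.

These quantities satisfy

$$\max_lP_{e,l}^{(n)}\le P_e^{(n)}\le\sum_lP_{e,l}^{(n)}.\tag{3}$$

Fix a receiver $l$. Write $Y=Y_l$, $\mathcal D=\mathcal D_l$, and $p=p(q,x,y)$. Let $\mathcal P$ be the set of pmfs $\tau(q,x,y)$ whose support lies in that of $p$. For $\mathcal S\subseteq[K]$, define

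$$J_\tau(\mathcal S)=\mathsf E_\tau\log\frac{\tau(X_{\mathcal S}|Q,Y)}{p(X_{\mathcal S}|Q)},\qquad f_\tau(\mathcal S)=J_\tau(\mathcal S)-R_{\mathcal S}.$$

Thus $f_\tau(\emptyset)=0$ and $J_p(\mathcal S)=I(X_{\mathcal S};Y|Q)$. The score $f_\tau(\mathcal S)$ depends on $\tau$ only through $\tau(q,x_{\mathcal S},y)$, and it does not involve the channel. Put

$$a(\tau)=\max_{\mathcal S\supseteq\mathcal D}f_\tau(\mathcal S),\qquad b(\tau)=\max_{\mathcal B\not\supseteq\mathcal D}f_\tau(\mathcal B),\qquad \Delta(\tau)=a(\tau)-b(\tau),\tag{4}$$

$$E_l=\min_{\tau\in\mathcal P}\big\{D(\tau\|p)+[\Delta(\tau)]^+\big\},\qquad F_l=\min_{\tau\in\mathcal P}\big\{D(\tau\|p)+[-\Delta(\tau)]^+\big\}.\tag{5}$$

**Theorem 1.** For every DM-IN, every blocklength $n$, and every receiver $l$,

$$P_{e,l}^{(n)}\asymp2^{-nE_l},\qquad 1-P_{e,l}^{(n)}\asymp2^{-nF_l}.$$

Consequently, $P_e^{(n)}\asymp2^{-n\min_lE_l}$. A decoder that does not depend on the channel has average error probability $\asymp2^{-nE_l}$.

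We first record three other forms of these quantities, all proved in Appendix C, and two consequences.

*Remark 1 (MAC form).* We have $\Delta(p)\ge0$ if and only if some $\mathcal S\supseteq\mathcal D$ satisfies

$$R_{\mathcal S\setminus\mathcal B}\le I(X_{\mathcal S\setminus\mathcal B};Y|X_{\mathcal B},Q)\quad\text{for all }\mathcal B\subsetneq\mathcal S.\tag{6}$$

This is the condition $R\in\mathscr R_l$. If the inequalities (6) are strict, then $\Delta(p)>0$.

*Remark 2 (Min form).* For every $\tau\in\mathcal P$,

$$\Delta(\tau)=\min_{\mathcal B\not\supseteq\mathcal D}\ \max_{\mathcal S\supseteq\mathcal B\cup\mathcal D}\big\{f_\tau(\mathcal S)-f_\tau(\mathcal B)\big\}.\tag{7}$$

Each difference is convex in $\tau$. Hence $E_l$ is the smallest of the values of finitely many convex programs.

*Remark 3 (Gallager form).* Given $\mathcal B\not\supseteq\mathcal D$, list $[K]\setminus\mathcal B$ as $k_1,\dots,k_t$, with the elements of $\mathcal D\setminus\mathcal B$ first. Choose $1\ge\rho_1\ge\dots\ge\rho_t\ge0$, with the first $|\mathcal D\setminus\mathcal B|$ values equal. Define recursively

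$$g_t=p(y|x),\qquad g_{i-1}=\Big(\sum_{x_{k_i}}p(x_{k_i}|q)\,g_i^{1/(1+\rho_i)}\Big)^{1+\rho_i}.$$

Then, with the maximum taken over all such lists and parameters,

$$E_l=\min_{\mathcal B\not\supseteq\mathcal D}\ \max\Big\{-\log\sum_{q,x_{\mathcal B},y}p(q,x_{\mathcal B})\,g_0(q,x_{\mathcal B},y)-\sum_{i=1}^t\rho_iR_{k_i}\Big\}.\tag{8}$$

**Corollary 1.** The optimal rate region of the ensemble is (1). Outside this region, $P_e^{(n)}\to1$ exponentially fast.

*Proof.* The set $\mathcal P$ is compact, and the objectives in (5) are continuous. Hence $E_l>0$ exactly when $\Delta(p)>0$, and $F_l>0$ exactly when $\Delta(p)<0$. If $R\in\mathscr R^*$, then scaling $R$ by any factor in $(0,1)$ makes (6) strict at every receiver, so $P_e^{(n)}\to0$ at the scaled rates. If $R\notin\mathscr R^*$, then some $F_l$ is positive, and (3) applies. ∎

On the boundary, both exponents vanish. The next statement, proved in Appendix D, describes this case.

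**Corollary 2.** Suppose that $\Delta(p)=0$ at the rate tuple $R$, and let $\mathcal M$ be the family of sets that maximize $f_p$. Let $(G_{\mathcal S})$ be a centered Gaussian vector with the same covariances as the information densities $\imath_{\mathcal S}=\log[p(Y|X_{\mathcal S},Q)/p(Y|Q)]$. For $s\in\mathbb R^K$, put

$$\Gamma=\max_{\mathcal S\in\mathcal M,\ \mathcal S\supseteq\mathcal D}\Big(G_{\mathcal S}-\sum_{k\in\mathcal S}s_k\Big)-\max_{\mathcal B\in\mathcal M,\ \mathcal B\not\supseteq\mathcal D}\Big(G_{\mathcal B}-\sum_{k\in\mathcal B}s_k\Big).$$

Then, at the rates $R+s/\sqrt n$,

$$\mathsf P\{\Gamma<0\}\le\liminf_nP_{e,l}^{(n)}\le\limsup_nP_{e,l}^{(n)}\le\mathsf P\{\Gamma\le0\}.$$

*Remark 4 (The nonconvex corner).* In Subsection I-A, take $R_1=I(X_1;Y)$ and $R_2=I(X_2;Y|X_1)>I(X_2;Y)$. Suppose that $\imath_{\{1\}}$ and $\imath_{\{1,2\}}$ have positive variances and correlation $\varrho<1$. Then $\Gamma=\max\{G_{\{1\}},G_{\{1,2\}}\}$ for $s=0$, so

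$$P_{e,1}^{(n)}\to\frac14+\frac{\arcsin\varrho}{2\pi}<\frac12 .$$

By the same corollary, the limit is $1/2$ when interference is treated as noise, and the lower limit is at least $1/2$ when both messages must be recovered.

We turn to the proof of Theorem 1. Let $T$ be the joint type of $Q^n$, the transmitted codewords, and $Y^n$. It takes values in the set $\mathcal P_n$ of $n$-types in $\mathcal P$. We use the following standard estimates, verified in Appendix A.

**Lemma 1.**

(a) There are $\lesssim1$ joint types, and $\mathsf P\{T=\tau\}\asymp2^{-nD(\tau\|p)}$ for $\tau\in\mathcal P_n$.

(b) Let $\mathcal B\subseteq\mathcal S$. Fix $y^n$ and a pair $(q^n,x_{\mathcal B}^n)$ of positive probability, and draw $X^n_{\mathcal S\setminus\mathcal B}$ from the ensemble given that pair. Let $\sigma(q,x_{\mathcal S},y)$ be an $n$-type with $J_\sigma(\mathcal S)<\infty$ whose marginal $\sigma(q,x_{\mathcal B},y)$ is the type of $(q^n,x_{\mathcal B}^n,y^n)$. Then

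$$\mathsf P\{(q^n,x_{\mathcal B}^n,X^n_{\mathcal S\setminus\mathcal B},y^n)\text{ has type }\sigma\}\lesssim2^{-n(J_\sigma(\mathcal S)-J_\sigma(\mathcal B))}.$$

The relation holds with $\asymp$ if $\sigma$ is a marginal of a member of $\mathcal P_n$.

(c) Replacing $\mathcal P$ by $\mathcal P_n$ in (5) changes each minimum by $O(n^{-1}\log(n+1))$, uniformly in the rates.

### A. Proof of Achievability

The receiver examines every pair $(\mathcal S,m'_{\mathcal S})$ with $\mathcal S\supseteq\mathcal D$. It gives the pair the score $f_\sigma(\mathcal S)$, where $\sigma$ is the joint type of $(q^n,x_{\mathcal S}^n(m'_{\mathcal S}),y^n)$. It then outputs $m'_{\mathcal D}$ from a pair of highest score.

This is a maximum mutual information rule [15] with a rate penalty of the kind used by Csiszár [16]. For two nested layers, it reduces to the universal decoder of Averbuch and Merhav [9, Theorem 2].

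Say that two message tuples *share* codeword $k$ if they select the same entry of codebook $k$. Condition on the transmitted tuple $m$, its codewords, $q^n$, and $y^n$, and let $\tau$ be the resulting type. The output depends on the codebook only through the transmitted codewords, so conditioning on it does not affect the law of the other codewords.

Some correct pair has score $a(\tau)$. An error therefore requires a pair $(\mathcal S,m'_{\mathcal S})$ with $m'_{\mathcal D}\ne m_{\mathcal D}$ whose type $\sigma$ satisfies $f_\sigma(\mathcal S)\ge a(\tau)$. Let $\mathcal B\subseteq\mathcal S$ be the set of codewords that this pair shares with $m$. Then $\mathcal B\not\supseteq\mathcal D$ and $\sigma(q,x_{\mathcal B},y)=\tau(q,x_{\mathcal B},y)$.

For fixed $(\mathcal B,\mathcal S,\sigma)$, there are at most $\prod_{k\in\mathcal S\setminus\mathcal B}N_k$ candidates. By Lemma 1(b), the probability that at least one has type $\sigma$ is

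$$\lesssim2^{nR_{\mathcal S\setminus\mathcal B}}\,2^{-n(J_\sigma(\mathcal S)-J_\tau(\mathcal B))}=2^{-n(f_\sigma(\mathcal S)-f_\tau(\mathcal B))}\le2^{-n\Delta(\tau)}.$$

There are polynomially many triples $(\mathcal B,\mathcal S,\sigma)$, and a probability is at most one. Thus this decoder satisfies

$$\mathsf P\{\text{error}\mid T=\tau\}\lesssim2^{-n[\Delta(\tau)]^+}.\tag{9}$$

Averaging over $T$ with Lemma 1(a) bounds its error probability, and hence $P_{e,l}^{(n)}$, by $\lesssim2^{-nE_l}$. ∎

### B. Proof of the Converse

Fix $\tau\in\mathcal P_n$ and a pair $(q^n,y^n)$ of type $\tau(q,y)$. Let $\mathsf P_0$ and $\mathsf E_0$ refer to the codebook given only $Q^n=q^n$, with $y^n$ treated as a constant.

Call a message tuple $m$ a *match* if $(q^n,X^n(m),y^n)$ has type $\tau$. Let $Z$ be the number of matches, and let $Z(d)$ be the number with $m_{\mathcal D}=d$.

Consider any decoder. Its output $\hat d$ on $y^n$ is a function of the codebook. Every match has the same likelihood $w=2^{n\mathsf E_\tau\log p(Y|X)}$, so

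$$\mathsf P\{Y^n=y^n,\ T=\tau,\ M_{\mathcal D}=\hat d\mid Q^n=q^n\}=\frac{w}{\prod_kN_k}\,\mathsf E_0Z(\hat d).$$

Without the event $M_{\mathcal D}=\hat d$, the same formula holds with $Z$ in place of $Z(\hat d)$. Therefore

$$\mathsf P\{\text{correct}\mid Q^n=q^n,\ Y^n=y^n,\ T=\tau\}=\frac{\mathsf E_0Z(\hat d)}{\mathsf E_0Z}.\tag{10}$$

Put

$$\nu(\mathcal B)=2^{n(f_\tau(\mathcal B)-f_\tau([K]))}=2^{nf_\tau(\mathcal B)}\,\nu(\emptyset).$$

Let $W_{\mathcal B}$ count the ordered pairs of matches $(m,m')$ with $m'_{\mathcal B}=m_{\mathcal B}$ and $m'_k\ne m_k$ for all $k\notin\mathcal B$. The following lemma is proved in Appendix B.

**Lemma 2.**

(a) We have $\mathsf E_0Z\asymp\nu(\emptyset)$ and $\mathsf E_0W_{\mathcal B}\asymp\nu(\mathcal B)\,\mathsf E_0Z$.

(b) Let the tuples $m^1,\dots,m^r$, not necessarily distinct, agree on a set $\mathcal U$. Given all their codewords, the expected number of matches that agree with them on $\mathcal U$ is

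$$\lesssim(r+1)^K\max_{\mathcal C\supseteq\mathcal U}\nu(\mathcal C).$$

The implied factor depends neither on $r$ nor on the given codewords.

Fix $m$ and $m'$, and condition on their codewords. This determines whether both are matches. By Lemma 2(b) with $r=2$ and $\mathcal U=\emptyset$, the conditional mean of $Z$ is $\lesssim\max_{\mathcal C}\nu(\mathcal C)$. Jensen's inequality for $z\mapsto1/z$ gives, with $0/0=0$,

$$\mathsf E_0\frac{\mathbf 1\{m,m'\text{ are matches}\}}{Z}\gtrsim\frac{\mathsf P_0\{m,m'\text{ are matches}\}}{\max_{\mathcal C}\nu(\mathcal C)}.$$

Sum over the pairs that agree exactly on $\mathcal B$, and use Lemma 2(a). For every set $\mathcal B$, we obtain

$$\mathsf E_0\frac{W_{\mathcal B}}{Z}\gtrsim2^{-n(\max\{a(\tau),b(\tau)\}-f_\tau(\mathcal B))}\,\mathsf E_0Z.\tag{11}$$

Now let $\mathcal B\not\supseteq\mathcal D$ attain $b(\tau)$. Every pair counted by $W_{\mathcal B}$ has $m_{\mathcal D}\ne m'_{\mathcal D}$, so

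$$W_{\mathcal B}\le Z^2-Z(\hat d)^2\le2Z\,\big(Z-Z(\hat d)\big).\tag{12}$$

Since $\max\{a,b\}-b=[\Delta]^+$, relations (11) and (12) give $\mathsf E_0[Z-Z(\hat d)]\gtrsim2^{-n[\Delta(\tau)]^+}\mathsf E_0Z$. Substitute this into (10) and average over $(q^n,y^n)$. Every decoder then satisfies

$$\mathsf P\{\text{error}\mid T=\tau\}\gtrsim2^{-n[\Delta(\tau)]^+}.$$

By Lemma 1(a) and (c), $P_{e,l}^{(n)}\gtrsim2^{-nE_l}$. ∎

*Remark 5.* The Jensen step is in the spirit of de Caen's inequality [17], which is used for ensemble tightness in [7]. Inequality (12) is the factor-of-two comparison behind the nearest neighbor bound of Cover and Hart [18]. The moment estimate below follows the method of Janson, Oleszkiewicz, and Ruciński [19] for subgraph counts.

### C. Proof of the Strong Converse and Its Tightness

We keep the notation of Subsection II-B and show that every decoder satisfies

$$\mathsf P\{\text{correct}\mid T=\tau\}\lesssim2^{-n[-\Delta(\tau)]^+}.\tag{13}$$

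We may assume $\Delta(\tau)<0$. Let $\mathcal B$ attain $b(\tau)$. For each value $u$ of $m_{\mathcal B}$, let $I_u$ indicate that $(q^n,X_{\mathcal B}^n(u),y^n)$ has type $\tau(q,x_{\mathcal B},y)$. Let $Z(u,d)$ count the matches with $m_{\mathcal B}=u$ and $m_{\mathcal D}=d$. For any integer $r\ge2$,

$$Z(\hat d)\le\sum_uI_u\Big(\sum_dZ(u,d)^r\Big)^{1/r}.$$

Hölder's inequality, applied jointly to the sum over $u$ and the expectation, gives

$$\mathsf E_0Z(\hat d)\le\Big(\mathsf E_0\sum_uI_u\Big)^{1-1/r}\Big(\mathsf E_0\sum_{u,d}Z(u,d)^r\Big)^{1/r}.\tag{14}$$

By Lemma 1(b), $\mathsf E_0\sum_uI_u\lesssim2^{-nb(\tau)}$. The second sum counts ordered $r$-tuples of matches that agree on $\mathcal B\cup\mathcal D$. Reveal these matches one at a time, and apply Lemma 2(b) to each one after the first. The expected count is at most $\kappa^{r-1}\mathsf E_0Z$, where

$$\kappa\lesssim r^K\max_{\mathcal C\supseteq\mathcal B\cup\mathcal D}\nu(\mathcal C)\le r^K2^{na(\tau)}\nu(\emptyset)\lesssim r^K2^{na(\tau)}\,\mathsf E_0Z.$$

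Substitution in (14) yields, with $c$ independent of $r$,

$$\frac{\mathsf E_0Z(\hat d)}{\mathsf E_0Z}\le\big((n+1)^c\,r^K\,2^{n\Delta(\tau)}\big)^{1-1/r}.$$

Take $r=n+1$. Since $|\Delta|$ is bounded on $\mathcal P$, the right side is $\lesssim2^{n\Delta(\tau)}$. With (10), this proves (13). Averaging over $T$ gives $1-P_{e,l}^{(n)}\lesssim2^{-nF_l}$.

For the reverse bound, fix $\tau\in\mathcal P_n$ and use the decoder that maximizes $Z(d)$. Let $\mathcal S\supseteq\mathcal D$ attain $a(\tau)$. Then

$$W_{\mathcal S}\le\sum_dZ(d)^2\le Z\cdot Z(\hat d).$$

By (10) and by (11) applied to $\mathcal S$, this decoder is correct with probability $\gtrsim2^{-n[-\Delta(\tau)]^+}$ given $T=\tau$. Its overall success probability cannot exceed that of MLD. Choosing the best $\tau$ and using Lemma 1(a) and (c) gives $1-P_{e,l}^{(n)}\gtrsim2^{-nF_l}$. Together with (3), this completes the proof of Theorem 1. ∎

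## III. DM-IN with Layered Codebooks

The ensemble of Section II includes superposition by symbolwise functions of independent codewords, since such functions can be absorbed into the channel [1]. It does not include codes with a fresh satellite codebook for each cloud center. We now allow these, describing the layers by a partial order as in the graphical framework of Rini and Goldsmith [20].

Let $\prec$ be a strict partial order on $[K]$, and let $\mathcal A(k)=\{j:j\prec k\}$. Call $\mathcal S$ *closed* if $\mathcal A(k)\subseteq\mathcal S$ for every $k\in\mathcal S$. Sender $k$ knows the messages in $\mathcal A(k)$, and the demand sets are closed. Fix a pmf

$$p(q,x)=p(q)\prod_kp(x_k|q,x_{\mathcal A(k)}).$$

We consider two ensembles.

- In the *i.i.d. ensemble*, $Q^n$ is drawn as before. The layers are then drawn in an order compatible with $\prec$. For each $(m_{\mathcal A(k)},m_k)$, a codeword $X_k^n(m_{\mathcal A(k)},m_k)$ is drawn conditionally independently. Its letters follow $p(x_k|q,x_{\mathcal A(k)})$, given $Q^n$ and the codewords selected by $m_{\mathcal A(k)}$. The set $\mathcal P$ is defined as before.

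- For the *constant composition ensemble*, assume that each $\mathcal A(k)$ is totally ordered (possibly empty) and that all $np(q,x)$ are integers. Draw $Q^n$ uniformly from the sequences of type $p(q)$. Draw each codeword of layer $k$ uniformly from the sequences that give joint type $p(q,x_{\mathcal A(k)},x_k)$. Restrict $\mathcal P$ to those $\tau$ with $\tau(q,x_{\mathcal A(k)},x_k)=p(q,x_{\mathcal A(k)},x_k)$ for all $k$.

Define $\Delta$, $E_l$, and $F_l$ by (4) and (5), with both maxima restricted to closed sets.

**Theorem 2.** All statements of Theorem 1 hold for both layered ensembles. Among positive rate tuples, the optimal rate region is given by (1) and (6) with $\mathcal S$ and $\mathcal B$ closed. Outside this region, $P_e^{(n)}\to1$ exponentially fast. For the i.i.d. ensemble, Corollary 2 also holds, with all sets closed.

*Proof.* Two tuples now share codeword $k$ exactly when they agree on $\mathcal A(k)\cup\{k\}$. This has three consequences.

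1. The set of codewords that two tuples share is closed, and the tuples agree on it.
2. Tuples that agree on a closed set share all codewords in that set.
3. For closed $\mathcal S$, the codewords $x_{\mathcal S}^n$ are determined by $m_{\mathcal S}$.

Also, unions and intersections of closed sets are closed.

Let the decoder of Subsection II-A search over closed $\mathcal S\supseteq\mathcal D$. It is well defined by fact 3. By fact 1, the set $\mathcal B$ in its analysis is closed, does not contain $\mathcal D$, and leaves at most $\prod_{k\in\mathcal S\setminus\mathcal B}N_k$ candidates. In Subsections II-B and II-C, the sets $\mathcal B$, $\mathcal S$, and $\mathcal B\cup\mathcal D$ are closed by their choice.

The remaining steps use the ensemble only through Lemmas 1 and 2. The Appendices prove these lemmas, Remark 1, and Corollary 2 for closed sets in the present generality. ∎

## IV. Application to the Han–Kobayashi Coding Scheme

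The Han–Kobayashi scheme [2] splits the rates of a two-user-pair interference channel as $R_1=R_{11}+R_{12}$ and $R_2=R_{21}+R_{22}$. It uses four codebooks that are independent given $Q^n$, and it transmits $x_1(u_{11},u_{12})$ and $x_2(u_{21},u_{22})$ letter by letter.

Following [1], we regard the four auxiliary variables as the inputs of a DM-IN, with $\mathcal D_1=\{11,12\}$ and $\mathcal D_2=\{21,22\}$. The margin of receiver 1 is

$$\Delta_1(\tau)=\max_{\mathcal V\subseteq\mathcal D_2}f_\tau(\mathcal D_1\cup\mathcal V)-\max_{\mathcal W\subsetneq\mathcal D_1,\ \mathcal V\subseteq\mathcal D_2}f_\tau(\mathcal W\cup\mathcal V),$$

and that of receiver 2 is symmetric. Let $\mathscr R_{\mathrm{HK}}$ denote the Han–Kobayashi inner bound.

**Corollary 3.** Fix an i.i.d. or constant composition Han–Kobayashi ensemble and a split into positive rates.

(a) Under optimal decoding, $P_e^{(n)}\asymp2^{-n\min\{E_1,E_2\}}$. This exponent is attained by decoders that do not know the channel.

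(b) If $(R_1,R_2)\notin\mathscr R_{\mathrm{HK}}$, then $F=\max\{F_1,F_2\}>0$. Outside a set of codebooks of probability $\lesssim2^{-nF/2}$, every pair of decoders succeeds with probability at most $2^{-nF/2}$.

*Proof.* Part (a) is Theorem 2 with the empty order. For (b), Corollary 1 of [1] states that the union of $\mathscr R_1\cap\mathscr R_2$ over all Han–Kobayashi pmfs projects onto $\mathscr R_{\mathrm{HK}}$. The rate quadruple therefore lies outside $\mathscr R_1\cap\mathscr R_2$, and so $F>0$. By Theorem 2 and (3), the optimal success probability has ensemble average $\lesssim2^{-nF}$. Markov's inequality completes the proof. ∎

## V. Concluding Remarks

Given the joint type of a transmission, its margin determines both the best probability of error and the best probability of success. The rate region, the two exponents, and the boundary behavior then follow from the law of large numbers, large deviations, and the central limit theorem for that type.

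Like those of [1], these results concern a given ensemble and do not bound the performance of the best code. We have not determined the polynomial prefactors, or the exact exponent of the probability that all receivers succeed at once. Continuous alphabets and ensembles with joint binning also remain to be treated.

## Appendix A: Proof of Lemma 1

Throughout the Appendices we work in the setting of Section III, and the sets $\mathcal B,\mathcal C,\mathcal S,\mathcal U$ are closed. Section II is the i.i.d. case with the empty order.

For closed $\mathcal S$, we have $p(x_{\mathcal S}|q)=\prod_{k\in\mathcal S}p(x_k|q,x_{\mathcal A(k)})$. Hence

$$J_\tau(\mathcal S)=-H_\tau(X_{\mathcal S}|Q,Y)-\sum_{k\in\mathcal S}\mathsf E_\tau\log p(X_k|Q,X_{\mathcal A(k)}),\tag{15}$$

and, for $\mathcal B\subseteq\mathcal S$,

$$J_\tau(\mathcal S)-J_\tau(\mathcal B)=-H_\tau(X_{\mathcal S\setminus\mathcal B}|Q,X_{\mathcal B},Y)-\mathsf E_\tau\log p(X_{\mathcal S\setminus\mathcal B}|Q,X_{\mathcal B}).\tag{16}$$

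*Parts (a) and (b).* For the i.i.d. ensemble, (a) consists of the usual estimates for the number and probability of types [15, Ch. 2]. In (b), the number of sequences $x^n_{\mathcal S\setminus\mathcal B}$ that give type $\sigma$ is $\asymp2^{nH_\sigma(X_{\mathcal S\setminus\mathcal B}|Q,X_{\mathcal B},Y)}$ [15, Ch. 2]. Each has probability $2^{n\mathsf E_\sigma\log p(X_{\mathcal S\setminus\mathcal B}|Q,X_{\mathcal B})}$. Now apply (16).

Each constant composition draw is an i.i.d. draw conditioned on having the prescribed type. By the same counting estimate, that event has probability $\asymp1$. The probability of a sequence tuple is therefore multiplied by a factor $\asymp1$ if the composition constraints hold, and by zero otherwise. The constraints hold for marginals of members of $\mathcal P_n$. This proves (a) and (b) for both ensembles.

*Part (c).* It suffices to find, for each $\tau\in\mathcal P$, a member of $\mathcal P_n$ within distance $O(1/n)$. Indeed, on $\mathcal P$ the functions $D(\tau\|p)$ and $J_\tau(\mathcal S)$ are linear combinations of entropies and bounded linear functions. Over such a distance they change by $O(n^{-1}\log(n+1))$, and so does $\Delta$.

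For the i.i.d. ensemble, round $n\tau$ to integers, preserving its sum and its zeros.

For constant composition, consider the space of real functions on the support of $p(q,x)$ whose $(q,x_{\mathcal A(k)},x_k)$-marginals all vanish. It is defined by integer equations, so each of its points lies within some fixed sup-norm distance $C$ of an integer point of the space. Let $p_{\min}$ be the least positive value of $p(q,x)$, and put $\varepsilon=C/(np_{\min})$.

If $\varepsilon\le1$, choose such an integer point $v$ within distance $C$ of $(1-\varepsilon)n(\tau(q,x)-p(q,x))$. On the support,

$$np(q,x)+v(q,x)\ge\varepsilon np_{\min}-C=0.$$

These integer counts have the required marginals and lie within $O(1)$ of $n\tau(q,x)$. Divide each count among the values of $y$ in proportion to $\tau(y|q,x)$, or to $p(y|x)$ if $\tau(q,x)=0$. Round while preserving sums and zeros. For the finitely many $n$ with $\varepsilon>1$, any member of $\mathcal P_n$ will do. ∎

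## Appendix B: Proof of Lemma 2

Condition on the codewords of $m^1,\dots,m^r$. For a tuple $m$, let $\mathcal C(m)$ be the set of $k$ for which $m$ shares codeword $k$ with at least one $m^i$. This is a union of closed sets and is therefore closed.

The revealed codebook entries include all entries on which their own generation depended. The unrevealed entries are thus still generated by the rules of the ensemble. In particular, the codewords of $m$ in $\mathcal C=\mathcal C(m)$ are fixed, and the rest are drawn as in Lemma 1(b).

If $(q^n,x_{\mathcal C}^n(m),y^n)$ does not have type $\tau(q,x_{\mathcal C},y)$, then $m$ cannot be a match. Otherwise, $m$ is a match with conditional probability

$$\asymp2^{-n(J_\tau([K])-J_\tau(\mathcal C))}.\tag{17}$$

*Part (a).* Without conditioning, each of the $\asymp2^{nR_{[K]}}$ tuples is a match with probability $\asymp2^{-nJ_\tau([K])}$. Hence $\mathsf E_0Z\asymp\nu(\emptyset)$.

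Next, condition on the codewords of one match. Since $N_k\ge2$, the number of tuples that agree with it exactly on $\mathcal B$ is

$$\prod_{k\notin\mathcal B}(N_k-1)\asymp2^{nR_{[K]\setminus\mathcal B}}.$$

Each shares exactly the codewords in $\mathcal B$ with the match, and these codewords have the required type. By (17), the expected number of matches among them is $\asymp\nu(\mathcal B)$. Summing over the first match gives the estimate for $\mathsf E_0W_{\mathcal B}$.

*Part (b).* A tuple that agrees with the $m^i$ on $\mathcal U$ has $\mathcal C(m)\supseteq\mathcal U$. If $k\in\mathcal C(m)$, then $m_k\in\{m_k^1,\dots,m_k^r\}$. Hence at most $r^{|\mathcal C|}\prod_{k\notin\mathcal C}N_k$ tuples have $\mathcal C(m)=\mathcal C$. By (17), the conditional expectation is

$$\lesssim\sum_{\mathcal C\supseteq\mathcal U}r^{|\mathcal C|}\nu(\mathcal C)\le(r+1)^K\max_{\mathcal C\supseteq\mathcal U}\nu(\mathcal C).\qquad∎$$

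## Appendix C: The MAC, Min, and Gallager Forms

Conditional entropy is submodular. By (15), the function $f=f_\tau$ therefore satisfies

$$f(\mathcal B\cup\mathcal S)-f(\mathcal B)\ge f(\mathcal S)-f(\mathcal B\cap\mathcal S).\tag{18}$$

*Proof of Remark 1.* Condition (6) says that $f_p(\mathcal S)\ge f_p(\mathcal B)$ for all $\mathcal B\subsetneq\mathcal S$. If $\Delta(p)\ge0$, a set attaining $a(p)$ is a global maximizer and so satisfies (6).

Conversely, let $\mathcal S\supseteq\mathcal D$ satisfy (6), and let $\mathcal B$ attain $b(p)$. Then $\mathcal B\cap\mathcal S\subsetneq\mathcal S$, and (18) gives

$$\Delta(p)\ge f_p(\mathcal B\cup\mathcal S)-f_p(\mathcal B)\ge f_p(\mathcal S)-f_p(\mathcal B\cap\mathcal S)\ge0.$$

The last inequality is strict if (6) is strict. ∎

*Proof of Remark 2.* Choosing $\mathcal B$ to attain $b(\tau)$ shows that the right side of (7) is at most $\Delta(\tau)$. For the reverse inequality, let $\mathcal S$ attain $a(\tau)$ and take any $\mathcal B\not\supseteq\mathcal D$. Then $\mathcal B\cap\mathcal S\not\supseteq\mathcal D$, so (18) gives $f(\mathcal B\cup\mathcal S)-f(\mathcal B)\ge\Delta(\tau)$. Convexity follows from (16) and the concavity of conditional entropy. ∎

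*Proof of Remark 3.* We work with the ensemble of Section II. Fix $\mathcal B\not\supseteq\mathcal D$. Let $\mathcal L$ consist of $\mathcal B$ and all sets containing $\mathcal B\cup\mathcal D$. By (7), $E_l$ is the minimum over $\mathcal B$ of

$$\min_{\tau\in\mathcal P}\max_\lambda\Big\{D(\tau\|p)+\sum_{\mathcal S\in\mathcal L}\lambda(\mathcal S)\big(f_\tau(\mathcal S)-f_\tau(\mathcal B)\big)\Big\},$$

where $\lambda$ ranges over pmfs on $\mathcal L$. The objective is continuous, convex in $\tau$, and linear in $\lambda$. Both domains are compact and convex, so the minimax theorem lets us exchange the two optimizations.

We reduce $\lambda$ to a chain by the greedy argument for submodular functions [21]. List $[K]\setminus\mathcal B$ as $k_1,\dots,k_t$ so that $\rho_i=\lambda\{\mathcal S:k_i\in\mathcal S\}$ is nonincreasing. All elements of $\mathcal D\setminus\mathcal B$ have the largest possible value $1-\lambda(\mathcal B)$, and we put them first. Let $\mathcal S_i=\mathcal B\cup\{k_1,\dots,k_i\}$. By (18), every $\mathcal S\in\mathcal L$ satisfies

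$$f(\mathcal S)-f(\mathcal B)=\sum_{i:\,k_i\in\mathcal S}\big(f(\mathcal S\cap\mathcal S_i)-f(\mathcal S\cap\mathcal S_{i-1})\big)\le\sum_{i:\,k_i\in\mathcal S}\big(f(\mathcal S_i)-f(\mathcal S_{i-1})\big).$$

The $\lambda$-average is thus at most $\sum_i\rho_i(f(\mathcal S_i)-f(\mathcal S_{i-1}))$. This value is attained, for every $\tau$, by the pmf with mass $\rho_i-\rho_{i+1}$ on $\mathcal S_i$, where $\rho_0=1$ and $\rho_{t+1}=0$. Every list and parameter choice in Remark 3 gives such a pmf on $\mathcal L$. It therefore suffices to maximize over these choices.

For one such choice, the chain rule turns the objective into

$$\mathsf E_\tau\log\frac{\tau(Q,X_{\mathcal B},Y)}{p(Q,X_{\mathcal B})}+\sum_i(1+\rho_i)\,\mathsf E_\tau\log\frac{\tau(X_{k_i}|Q,X_{\mathcal S_{i-1}},Y)}{p(X_{k_i}|Q)}-\mathsf E_\tau\log g_t-\sum_i\rho_iR_{k_i}.$$

This is infinite off $\mathcal P$, so we may minimize over all pmfs. Minimize over the conditional pmfs in the order $i=t,\dots,1$, using the Gibbs variational formula

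$$\min_\pi\big\{(1+\rho)D(\pi\|\pi_0)-\mathsf E_\pi\log g\big\}=-\log\big(\mathsf E_{\pi_0}g^{1/(1+\rho)}\big)^{1+\rho}.$$

Step $i$ removes the $i$th divergence term and replaces $g_i$ by $g_{i-1}$. The final minimization over $\tau(q,x_{\mathcal B},y)$ gives (8). ∎

## Appendix D: Proof of Corollary 2

Under the i.i.d. ensemble, the letters of $(Q^n,X^n(M),Y^n)$ are i.i.d. according to $p$. For each $\mathcal S$,

$$J_T(\mathcal S)=\mathsf E_T\,\imath_{\mathcal S}+\mathsf E_T\log\frac{T(X_{\mathcal S}|Q,Y)}{p(X_{\mathcal S}|Q,Y)}.$$

By the chain rule, the second term lies between $0$ and $D(T\|p)$. By Lemma 1(a), $\sqrt n\,D(T\|p)\to0$ in probability. The first term is an average of i.i.d. variables with mean $J_p(\mathcal S)$. Hence the vector $\big(\sqrt n(J_T(\mathcal S)-J_p(\mathcal S))\big)_{\mathcal S}$ converges in distribution to $(G_{\mathcal S})$.

Let $\Delta_n$ be the margin at the rates $R+s/\sqrt n$. Since $a(p)=b(p)$, both maxima in (4) are attained in $\mathcal M$ with probability tending to one. Thus $\sqrt n\,\Delta_n(T)$ converges in distribution to $\Gamma$.

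The bounds (9) and (13) are uniform over bounded rates. For every $\gamma>0$, they give

$$P_{e,l}^{(n)}\le\mathsf P\{\sqrt n\,\Delta_n(T)\le\gamma\}+(n+1)^c\,2^{-\gamma\sqrt n},$$

$$1-P_{e,l}^{(n)}\le\mathsf P\{\sqrt n\,\Delta_n(T)\ge-\gamma\}+(n+1)^c\,2^{-\gamma\sqrt n}.$$

Take upper limits using the portmanteau theorem, and then let $\gamma\downarrow0$. ∎
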